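\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathcal E}}

\title{Magnetized Cavities as a Probe of Millicharged Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the current of millicharged fermions created by a microwave
cavity in a strong axial magnetic field. For vanishing mass, the chiral
anomaly fixes this current to all orders in the electric field, and the
magnetic field guides it through walls without spreading. A second cavity
can therefore measure the millicharged contribution to the quality factor of
the first. The published null result of the CROWS axion search then implies a
fractional charge $\epsilon<2\times10^{-9}$ for masses below about
$2\times10^{-7}$~eV. In this mass range, the bound is 15 times stronger than
the best previous laboratory limit, from PVLAS, and 500 times stronger than
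that from the energy loss of accelerator cavities. If the charge stems from a
massless hidden photon with a gauge coupling of electromagnetic strength, the
same data give $\epsilon\lesssim10^{-8}$.
\end{abstract}

Light particles with a small electric charge $q=\epsilon e$ are a common
low-energy remnant of hidden sectors~\cite{Holdom}. In the simplest models,
stellar cooling requires $\epsilon\lesssim2\times10^{-14}$~\cite{Davidson}.
This argument can be evaded if the charge is suppressed in a
plasma~\cite{Masso}, and constraints from thunderstorms~\cite{Dmitrieva} rest
on a model of the cloud. Limits obtained with fields under experimental
control thus have a value of their own.

Gies, Jaeckel and Ringwald~\cite{GJR} observed that Schwinger production of
such particles damps an accelerator cavity. The associated quality factor
$Q_{\rm MCP}$ must exceed the measured one, $10^{10}$, which gave them
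$\epsilon\lesssim10^{-6}$ for light fermions. They also suggested looking for
the escaping current behind a wall. Since then, tests of Coulomb's law have
reached $5\times10^{-7}$~\cite{Coulomb}. Laser polarimetry~\cite{GJRlaser}
has provided the best laboratory limit, the final PVLAS result
$\epsilon\lesssim3\times10^{-8}$ for masses $m_\epsilon<10$~meV~\cite{PVLAS}.
Berlin and Hook~\cite{BerlinHook} developed the search behind a wall for
superconducting cavities. On this basis, the Dark SRF collaboration estimated
a sensitivity of a few times $10^{-9}$ for its first run, but deferred the
analysis~\cite{DarkSRF}; we know of no limit that has resulted from it. The
far stronger bounds on millicharged scalars~\cite{Condensate} rely on Bose
enhancement and do not apply to fermions.

In this Letter, we show that a static magnetic field along the cavity axis
makes the problem exactly solvable in the massless limit, and that the
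corresponding experiment has already been done. The CERN experiment
CROWS~\cite{CROWS} searched for axions with two cavities in a solenoid,
following the proposals~\cite{Hoogeveen}. The same run was reinterpreted for
massive hidden photons in Ref.~\cite{Graham}. Our theoretical input, the
anomaly of the lowest Landau level, is well
known~\cite{Schwinger,Nielsen,Gusynin}. The idea that this level can enhance
light shining through a wall is due to D\"obrich, Gies, Neitz and
Karbstein~\cite{Dobrich}, who proposed an optical experiment based on virtual
pairs. What is new here is the nonperturbative transmission between cavities,
with and without a hidden photon, and the limits that follow from it.

An order-of-magnitude estimate shows why the magnet helps. In constant
parallel fields $\E$ and $B$, Dirac fermion pairs are created at the mean rate
per volume~\cite{Nikishov} ($\hbar=c=1$, $e^2=4\pi\alpha$)
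\begin{equation}
w=\frac{q^2\E B}{4\pi^2}\,\coth\Big(\frac{\pi B}{\E}\Big)
\exp\Big(-\frac{\pi m_\epsilon^2}{q\E}\Big).
\label{rate}
\end{equation}
For $B\gg\E$, this exceeds the purely electric rate by the factor $\pi B/\E$.
With $\E\simeq0.2$~MV/m and $B\simeq3$~T, a normal-conducting cavity is as
productive as a superconducting one at 25~MV/m. In addition, the particles
cannot leave their field lines. At frequency $\omega$, a current density
$J\sim qw/\omega$ reaches a second cavity of quality factor $Q$ and excites a
field $\E_2\sim QJ/\omega$. For small masses,
\begin{equation}
\frac{\E_2}{\E}\sim Q\,\frac{q^3B}{4\pi^2\omega^2}.
\end{equation}
With $Q\sim10^4$, $\omega\simeq7\times10^{-6}$~eV and
$\E_2/\E\lesssim10^{-13}$, as in CROWS, we expect
$\epsilon\lesssim10^{-9}$. At such charges, however, $q\E/\omega^2$ is of
order one. Neither the constant-field rate nor perturbation theory in $\E$ is
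then justified, and Pauli blocking and pair annihilation may matter.

Let us therefore solve the Dirac equation. In a uniform field
$B\hat{\mathbf z}$, the energy levels are
$(k_z^2+m_\epsilon^2+2nqB)^{1/2}$, $n=0,1,\dots$ We assume that the cavity
field, of amplitude $\E_0$ and transverse scale $1/\omega$, satisfies
\begin{equation}
\omega^2\ll2qB,\qquad \E_0\ll B.
\label{LLL}
\end{equation}
The levels $n\geq1$ are then not excited, and their short-ranged vacuum
polarization does not cross a wall. The level $n=0$ consists of $qB/2\pi$
independent $1+1$ dimensional Dirac fermions per unit area~\cite{Nielsen}.
Each of them feels only the axial electric field $\E(t,z)=-\partial_tA$ on its
own field line. With $\partial_\pm=\partial_t\pm\partial_z$, its right- and
left-moving components obey
\begin{equation}
i(\partial_\pm\mp iqA)\,\psi_\pm=m_\epsilon\psi_\mp .
\label{dirac}
\end{equation}
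We first set $m_\epsilon=0$. For arbitrary $A$, the solution is
\begin{equation}
\psi_\pm=e^{i\alpha_\pm}\psi^0_\pm(t\mp z),\qquad
\partial_\pm\alpha_\pm=\pm qA,
\end{equation}
where $\psi^0_\pm$ are the free incoming fields. The phase shifts the kinetic
momentum of every level in the Dirac sea by $\partial_z\alpha_\pm-qA$. The
gauge-invariant densities are hence
$n_\pm=n_\pm^0(t\mp z)\pm(\partial_z\alpha_\pm-qA)/2\pi$, which yields the
anomaly equation~\cite{Schwinger,Nielsen}
\begin{equation}
\partial_\pm n_\pm=\pm\frac{q\E}{2\pi}.
\label{anomaly}
\end{equation}
The charge and current densities are $\rho=(q^2B/2\pi)(n_++n_-)$ and
$J=(q^2B/2\pi)(n_+-n_-)$. Adding and subtracting the two
equations~\eqref{anomaly}, we find
\begin{equation}
\partial_t\rho+\partial_zJ=0,\qquad
\partial_tJ+\partial_z\rho=\mu^2\E,\qquad
\mu^2\equiv\frac{q^3B}{2\pi^2}
=0.275\,\epsilon^3\Big(\frac{B}{\rm T}\Big)\,{\rm eV}^2 .
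\label{hydro}
\end{equation}
These equations are linear although we have not expanded in $q\E/\omega^2$.
They hold in any state of the fermions, so that Pauli blocking and coherent
annihilation are included.

Now let the cavity field be ${\rm Re}[a\,{\mathbf u}({\mathbf x})e^{-i\omega t}]$,
with a real mode function normalized to $\int d^3x\,{\mathbf u}^2=1$. The
stored energy is $U=|a|^2/2$. Equation~\eqref{hydro} implies
$\Box_2J=\mu^2\partial_t\E$, where $\Box_2=\partial_t^2-\partial_z^2$. Its
outgoing solution has the complex amplitude
\begin{equation}
J({\mathbf x}_\perp,z)=\frac{\mu^2a}{2}\int dz'\,e^{i\omega|z-z'|}\,
u_z({\mathbf x}_\perp,z').
\label{current}
\end{equation}
Outside the cavity, this is a wave that keeps its transverse profile at all
distances. Static potentials inside a wall do not reflect it, since they add
only a static term to the solution of Eq.~\eqref{hydro}. As a check, a short
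gap of length $L$ emits $J=\mu^2\E L/2=qwL$, in agreement with
Eq.~\eqref{rate}.

For two cavities $i=1,2$ tuned to the same frequency, it is convenient to define
\begin{equation}
v_i({\mathbf x}_\perp)=\int dz\,e^{-i\omega z}u_{i,z},\qquad
F_{ij}=\frac{\omega}{2}\Big|\int d^2x_\perp\,v_iv_j^*\Big| .
\label{form}
\end{equation}
By Eq.~\eqref{current}, the driven cavity loses the power
$\frac12{\rm Re}\int d^3x\,Ja_1^*u_{1,z}
=\frac14\mu^2|a_1|^2\int d^2x_\perp|v_1|^2$.
Dividing by $\omega U_1$, we obtain, for a cavity of any shape,
\begin{equation}
\frac{1}{Q_{\rm MCP}}=\frac{\mu^2}{\omega^2}\,F_{11}.
\label{Qmcp}
\end{equation}
The amplitude in the second cavity is that of an oscillator with loaded
quality factor $Q_2$, driven by $-\partial_t\int d^3x\,Ju_{2,z}$. On resonance,
$a_2=-(Q_2/\omega)\int d^3x\,Ju_{2,z}$. Since
$J=\frac12\mu^2a_1v_1e^{i\omega z}$ there, it follows that
$|a_2/a_1|=Q_2F_{12}\,\mu^2/\omega^2$. For critically coupled antennas, the
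power absorbed by the first cavity is $P_1=\omega U_1/2Q_1$, and the power
extracted from the second is $P_2=\omega U_2/2Q_2$. Thus,
\begin{equation}
\frac{P_2}{P_1}=Q_1Q_2\Big(\frac{\mu^2}{\omega^2}\,F_{12}\Big)^2 .
\label{transmission}
\end{equation}
Identical coaxial cavities have $F_{12}=F_{11}$, whatever their distance. In
this case $P_2/P_1=Q_1Q_2/Q_{\rm MCP}^2$, and the transmission measures
$Q_{\rm MCP}$ free of the background from ordinary wall losses. For the
TM$_{010}$ mode of a cylinder of length $L$ and radius $R=2.405/\omega$, we
have $u_z=f(r)/\sqrt L$ with $f\propto J_0(\omega r)$, and
\begin{equation}
F_{11}=\frac{\sin^2(\omega L/2)}{\omega L/2}.
\label{pillbox}
\end{equation}

The CROWS axion run of June 2013~\cite{CROWS} used two identical TM$_{010}$
cavities, 20~mm apart and placed one behind the other along the field of a
magnetic-resonance scanner (for the longitudinal arrangement, see also
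Refs.~\cite{Graham,DarkSRF}). The frequency was $\nu=\omega/2\pi=1.74$~GHz, or
$\omega=7.20\times10^{-6}$~eV, and $B=2.88$~T. Both cavities were critically
coupled, with $Q_{1,2}\geq1.13\times10^4$, and the absorbed power was
$P_1=47.9$~W. No signal was seen at a detection limit of about $10^{-24}$~W.
We use $P_2<1.1\times10^{-24}$~W, which covers the reported loss of up to 7\%
from detuning.\footnote{This corresponds to $|a_2/a_1|<1.5\times10^{-13}$. It
is slightly weaker than the ratio of the field strengths quoted in
Ref.~\cite{CROWS}, 20~nV/m and 180~kV/m.}
Equation~\eqref{transmission} then gives
\begin{equation}
\frac{\mu^2}{\omega^2}\,F_{12}<1.34\times10^{-17},
\qquad\text{i.e.}\qquad
\epsilon<9.6\times10^{-10}\,F_{12}^{-1/3}.
\label{data}
\end{equation}
For coaxial cavities, this means $Q_{\rm MCP}>7\times10^{16}$. The cavities
are about 120~mm long~\cite{Betz}, so that $\E_0\simeq0.23$~MV/m and, by
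Eq.~\eqref{pillbox}, $F_{12}=0.30$. The nominal limit is therefore
$\epsilon<1.4\times10^{-9}$.

Let us examine the idealizations behind this number. At
$\epsilon=2\times10^{-9}$, the two small parameters of Eq.~\eqref{LLL} are
$\omega^2/2qB\simeq8\times10^{-5}$ and $\E_0/B\simeq3\times10^{-4}$. Neither
grows with $\epsilon$, so the excluded range extends up to the PVLAS limit and
beyond. Part of the wave may return to the cavities along closed field lines.
These lines pass through the fringe field of the magnet, and their lengths
differ by many wavelengths across the cavity. Such contributions average out
in the transverse integral, which justifies the outgoing boundary condition.

The main uncertainty is geometrical. The real cavities have bevelled edges,
and we have not computed their mode numerically. We allow for this, and for
imperfect alignment, by assuming only
\begin{equation}
F_{12}\geq0.14,
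\label{allowance}
\end{equation}
less than half the nominal value. Three comparisons show how much room this
leaves. First, Eq.~\eqref{pillbox} satisfies it for every length from 8 to
137~mm. Second, even a cavity rounded off to a sphere has
$F_{11}>0.23$.\footnote{The lowest mode of a sphere has $X=\omega R=2.744$ and
$u_z\propto j_0+j_2P_2(\cos\vartheta)$, with spherical Bessel functions
$j_l(\omega r)$ and the Legendre polynomial $P_2$. In the same normalization,
the angular average of ${\mathbf u}^2$ is $j_0^2+j_2^2/2$. The integrals
$N_l=\int_0^Xdx\,x^2j_l^2$ are $N_0=1.55$ and $N_2=0.315$. The inequality
$\int d^2x_\perp|v|^2\geq|\int d^2x_\perp v|^2/\pi R^2$ then gives
$F_{11}\geq2(N_0-N_2)^2/[X^2(N_0+N_2/2)]=0.237$.}
Third, a sideways offset $b$ of two cylinders multiplies $F_{12}$ by
$1-\frac12\|f(\cdot+b)-f\|^2\geq1-\frac12b^2\|\partial_xf\|^2=1-\omega^2b^2/4$.
At the nominal length, offsets up to 40~mm are thus covered.

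It remains to determine how light the fermion must be. With a mass,
Eq.~\eqref{dirac} adds
$\pm2m_\epsilon\,{\rm Im}\langle\psi_+^\dagger\psi_-\rangle$ to the right-hand
side of Eq.~\eqref{anomaly}. We evaluate this term to leading order in
$m_\epsilon$, again without expanding in $\E$. In the massless theory,
$\psi_+^\dagger\psi_-=e^{i\theta}O$, where $\theta=\alpha_--\alpha_+$ and
$O=\psi_+^{0\dagger}\psi_-^0$. The vacuum correlator
$\langle O(t,z)O^\dagger(0)\rangle=-1/[4\pi^2(t-z-i0)(t+z-i0)]$ gives
\begin{equation}
\langle[O(t,z),O^\dagger(0)]\rangle=-\frac{i}{2\pi}
\Big[\frac{\delta(t-z)}{t+z}+\frac{\delta(t+z)}{t-z}\Big].
\end{equation}
First-order perturbation theory in the mass term then amounts to a shift
$\E\to\E+\delta\E$ in Eq.~\eqref{hydro}, with
\begin{equation}
q\,\delta\E(t,z)=-m_\epsilon^2\sum_\pm\int_0^{\ell}\frac{ds}{s}\,
\sin\big[\theta(t,z)-\theta(t-s,z\mp s)\big].
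\label{mass}
\end{equation}
The logarithm is cut off by higher orders in the mass, represented here by the
length $\ell$. To identify $\ell$, we compare with the weak-field response,
which is known for all masses~\cite{Gusynin}. There, $1/\Box_2$ is replaced by
\begin{equation}
h(\Box_2)=\int_{4m_\epsilon^2}^\infty
\frac{2m_\epsilon^2\,d\sigma}
{\sigma^2\sqrt{1-4m_\epsilon^2/\sigma}\;(\Box_2+\sigma)}
\simeq\frac{1}{\Box_2+2m_\epsilon^2\ln(\Box_2/m_\epsilon^2)},
\label{h}
\end{equation}
the last form holding for $|\Box_2|\gg m_\epsilon^2$. Inserting the linearized
Eq.~\eqref{mass} into $\Box_2\theta=2q(\E+\delta\E)$ reproduces this form,
including its coefficient, with $\ell\sim1/m_\epsilon$. To be safe, we use the
much larger dephasing length of a pair, $\ell=\omega/m_\epsilon^2$.

For the cylinder, Eq.~\eqref{anomaly} gives
$|\partial_\mp\theta|=4\pi|\langle n_\pm\rangle|\leq\kappa\equiv4q\E_0/\omega$.
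The sine in Eq.~\eqref{mass} is therefore bounded by $\min(\kappa s,1)$, and
$|q\,\delta\E|\leq2m_\epsilon^2(1+\ln\kappa\ell)$. The Fourier amplitude at
frequency $\omega$ is at most $4/\pi$ times this bound. We insert it into
Eq.~\eqref{current} and integrate over the receiver. Sources in the emitter
and in the gap enter with unit weight, and those inside the receiver with a
weight of at most $1/\cos(\omega L/4)=2.2$. Further out, the integrand
oscillates as $e^{\pm2i\omega z}$ and does not accumulate. The effective
length is thus $D\simeq0.4$~m. The massless signal is governed by the on-axis
voltage $V_0=(2\E_0/\omega)\sin(\omega L/2)\simeq10$~kV, so that
\begin{equation}
\Big|\frac{\delta a_2}{a_2}\Big|\lesssim
1.6\times\frac{8}{\pi}\,\frac{m_\epsilon^2D\,(1+\ln\kappa\ell)}{qV_0},
\label{masserror}
\end{equation}
where $1.6$ is the ratio of the cross-sectional averages of $J_0$ and $J_0^2$.
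For $m_\epsilon=2\times10^{-7}$~eV and $\epsilon=2\times10^{-9}$, we have
$1+\ln\kappa\ell\simeq10$, and the right-hand side is $0.17$. It decreases for
smaller masses and for larger charges. Repeated backscattering within the
apparatus is further suppressed by $(m_\epsilon D)^2\simeq0.16$.

Reducing the signal amplitude in Eq.~\eqref{data} by 17\% and using
Eq.~\eqref{allowance}, we arrive at our main result,
\begin{equation}
\epsilon<2\times10^{-9}\qquad\text{for}\qquad
m_\epsilon\lesssim2\times10^{-7}~{\rm eV}.
\label{main}
\end{equation}
Table~\ref{tab} compares it with earlier results. The mass range is narrower
than that of PVLAS or of Ref.~\cite{GJR}. Equation~\eqref{h} suggests that
some sensitivity persists up to $m_\epsilon\sim\omega/2$, but our expansion
does not control that region and we claim no limit there. A full analysis of
Dark SRF, with the improved treatment of its frequency jitter~\cite{Kalia},
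may well reach similar charges at larger masses. It would have to follow the
spreading of an unguided current between the cavities.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
Method & Limit on $\epsilon$ & Mass range\\
\hline
Accelerator cavities~\cite{GJR} & $10^{-6}$ & $\lesssim10^{-3}$ eV\\
Coulomb's law~\cite{Coulomb} & $5\times10^{-7}$ & $\lesssim10^{-7}$ eV\\
PVLAS~\cite{PVLAS} & $3\times10^{-8}$ & $\lesssim10^{-2}$ eV\\
Dark SRF~\cite{DarkSRF} & (few $\times10^{-9}$) & $\ll10^{-3}$ eV\\
Magnetized cavities, Eq.~\eqref{main} & $2\times10^{-9}$ &
$\lesssim2\times10^{-7}$ eV\\
\hline
\end{tabular}
\caption{Laboratory limits on the fractional charge of a Dirac fermion without
other interactions. The entry in parentheses is a sensitivity estimate.}
\label{tab}
\end{table}

So far, the fermion had no other interactions. In the model of
Ref.~\cite{Holdom}, it couples with strength $e_h$ to a massless hidden
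photon, and $q=\chi e_h$ arises from a kinetic mixing $\chi\ll1$. The pairs
then screen the force that creates them. Optical regeneration experiments
probe this model~\cite{Ahlers} down to a few times $10^{-7}$ for
$e_h=e$~\cite{ALPS}. In our setting, the back-reaction can be included in
closed form. We choose the basis in which ordinary matter is blind to the
hidden field, and denote its axial electric component by $\E'$. In
Eq.~\eqref{hydro}, $\E$ is replaced by $\E+\E'/\chi$, and the hidden Maxwell
equations give $\Box\E'=-(\partial_tJ+\partial_z\rho)/\chi$. Hence,
\begin{equation}
(\Box+M^2)\,\E'=-\chi M^2\E,\qquad
M^2\equiv\frac{\mu^2}{\chi^2}=\frac{e_h^2qB}{2\pi^2}.
\end{equation}
For a transverse wave number $p$ we have $\Box=\Box_2+p^2$, and eliminating
$\E'$ yields
\begin{equation}
J=\frac{\mu^2\,\Box}{\Box_2(\Box+M^2)}\,\partial_t\E
=\frac{\mu^2}{p^2+M^2}
\Big[\frac{p^2}{\Box_2}+\frac{M^2}{\Box_2+p^2+M^2}\Big]\partial_t\E .
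\label{hidden}
\end{equation}
For $M\to0$, we recover Eq.~\eqref{current}. For $e_h\geq e$ and
$\chi\geq10^{-8}$, on the other hand, $M>12\,\omega$. The second term is then
evanescent and decays by about nine $e$-folds or more across the gap. The
first term is the guided wave found before. For coaxial cylinders, it
multiplies $F_{12}$ in Eq.~\eqref{transmission} by
\begin{equation}
W=1-M^2\!\int d^2x_\perp\,fg
=\frac{\omega^2}{\omega^2+M^2}
\Big[1-\frac{2M^2I_0(MR)K_0(MR)}{\omega^2+M^2}\Big].
\end{equation}
Here, $g$ is the decaying solution of $(M^2-\nabla_\perp^2)g=f$. For $r<R$, it
reads $g=[f+R|f'(R)|K_0(MR)I_0(Mr)]/(\omega^2+M^2)$. In the range considered,
$\mu^2W/\omega^2$ lies between $0.96\,\chi^2$ and $\chi^2$, so that screening
saturates the signal without removing it. Equation~\eqref{data} becomes
$0.96\,\chi^2F_{12}<1.34\times10^{-17}$. This gives $\chi<7\times10^{-9}$ for
the nominal geometry and, with the allowance~\eqref{allowance},
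\begin{equation}
\chi=\frac{\epsilon e}{e_h}\lesssim10^{-8}
\label{chibound}
\end{equation}
for any perturbative $e_h\geq e$. The fermion mass matters less than before.
Screening keeps $\theta\sim2q\E_0/M^2\lesssim0.1$, so that we may use
Eq.~\eqref{h}. The guided wave is then the zero of
$\Box+M^2\Box_2h(\Box_2)$. Since $h(0)=1/(6m_\epsilon^2)$, it moves only to
$\Box_2\simeq-6m_\epsilon^2p^2/M^2$. This shift is negligible throughout the
mass range of Eq.~\eqref{main}.

CROWS was not designed for this search, and a dedicated experiment could go
considerably further. Without a hidden photon, Eq.~\eqref{transmission} gives
the small-mass reach
\begin{equation}
\epsilon\simeq3\times10^{-11}
\Big(\frac{\nu}{200\,{\rm MHz}}\Big)^{2/3}
\Big(\frac{3\,{\rm T}}{B}\,\frac{0.72}{F_{12}}\,
\frac{3\times10^4}{\sqrt{Q_1Q_2}}\Big)^{1/3}
\Big(\frac{P_2}{10^{-26}\,{\rm W}}\,\frac{50\,{\rm kW}}{P_1}\Big)^{1/6}.
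\end{equation}
The reference values correspond to room-temperature copper cavities of the
optimal length, $L=0.37/\nu$, and a run a hundred times longer than that of
CROWS. This falls short of the ultimate projections for superconducting
cavities~\cite{BerlinHook}, but it needs neither millikelvin temperatures nor
the tuning of extremely narrow resonances. A signal would be easy to identify.
Its power grows as $B^2$, compared with $B^4$ for axions. It does not change
when the receiver is moved along the uniform field, and it disappears once the
two cavities share no field lines.

{\it In summary:} A strong magnetic field turns pair production in a cavity
into a guided current, which for massless fermions is fixed by the anomaly
alone. Existing microwave data then exclude ultralight fermions with charges
above $2\times10^{-9}\,e$, more than an order of magnitude below the best
previous laboratory limit. The signal survives screening by a hidden photon,
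in which case it restricts the kinetic mixing to $10^{-8}$.

\end{document}
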